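\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\id}{\operatorname{id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cx}{\C\langle x\rangle}

\begin{document}

\title[Free and Cyclic Gradients]{A Short Proof of the Characterization of Free and Cyclic Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2019, Mai and Speicher extended Voiculescu's description of cyclic gradients of noncommutative polynomials and proved its counterpart for free gradients. We obtain both theorems without auxiliary results, by observing that each of their eight conditions expresses the equality of $k$ coefficients attached to a word of length $k$. We also give one short proof of all five versions for multivariable generalized difference quotient rings, and we remove a hypothesis from one of them.
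\end{abstract}

\maketitle

\section{INTRODUCTION}

A polynomial in non-commuting variables has two gradients. Its cyclic gradient is built from the cyclic derivatives $\D_1,\dots,\D_n$, which go back to \cite{RSS80}, and its free gradient from the noncommutative derivatives $\partial_1,\dots,\partial_n$. For each of them there is a Poincar\'e lemma, which identifies the tuples that occur as gradients. The purpose of this note is to simplify the proofs of these two results.

We write $\Cx=\C\langle x_1,\dots,x_n\rangle$; the remaining notation is recalled in Section \ref{sec:prelim}. The first result is \cite[Theorem 1.1]{MS19}. The equivalence of its conditions (i), (ii), and (iv) is due to Voiculescu \cite{Voi00a}.

\begin{theorem}\label{thm:cyclic}
Given $p_1,\dots,p_n\in\Cx$, put $f:=\sum_j x_jp_j$. These four conditions are equivalent:
\begin{enumerate}
\item Some $q\in\Cx$ satisfies $\D_jq=p_j$ for all $j$.
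\item $\sum_j[x_j,p_j]=0$.
\item $\partial_ip_j=\sigma(\partial_jp_i)$ for all $i,j$.
\item $\D_jf=(N+\id)p_j$ for all $j$.
\end{enumerate}
If they hold, then $Nq=f$ is solvable, and every solution $q$ satisfies \textup{(i)}.
\end{theorem}

The second result is \cite[Theorem 1.2]{MS19}.

\begin{theorem}\label{thm:free}
Given $u_1,\dots,u_n\in\Cx\otimes\Cx$, put $g:=\sum_j u_j\sharp x_j$. These four conditions are equivalent:
\begin{enumerate}
\item Some $q\in\Cx$ satisfies $\partial_jq=u_j$ for all $j$.
\item Some $q\in\Cx$ satisfies $\sum_j u_j\sharp[x_j,1\otimes1]=[q,1\otimes1]$.
\item $(\id\otimes\partial_i)u_j=(\partial_j\otimes\id)u_i$ for all $i,j$.
\item $\partial_jg=(N\otimes\id+\id\otimes N+\id\otimes\id)u_j$ for all $j$.
\end{enumerate}
If they hold, then \textup{(i)} and \textup{(ii)} are satisfied by the same polynomials $q$. These are the solutions of $Nq=g$, and any two of them differ by a constant.
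\end{theorem}

Our proof compares coefficients in each condition separately. The conditions then become statements about $k$ numbers: that they have a common value, that neighbours agree, that any two agree, and that each equals their mean. The equivalence of these statements is evident.

\begin{example}
For $n=3$ and scalars $\alpha,\beta,\gamma$, consider
\[
p=(\alpha\,x_2x_3,\ \beta\,x_3x_1,\ \gamma\,x_1x_2),\qquad
u=(\alpha\,1\otimes x_2x_3,\ \beta\,x_1\otimes x_3,\ \gamma\,x_1x_2\otimes1).
\]
Each component arises from the word $x_1x_2x_3$ by differentiating one of its letters. For both tuples, condition (iii) says that $\alpha,\beta,\gamma$ agree pairwise, and condition (iv) says that $\alpha+\beta+\gamma=3\alpha=3\beta=3\gamma$. In that case $\alpha\,x_1x_2x_3$ is an antiderivative.
\end{example}

Two of the eight translations are taken from earlier work. Voiculescu \cite{Voi00a} read condition (ii) of Theorem \ref{thm:cyclic} as the invariance of $f$ under rotation of words. Greene, Helton, and Vinnikov \cite[Section 2]{GHV11}, working with directional derivatives, read condition (i) of Theorem \ref{thm:free} as the equality of the coefficients of ``differentially wed'' monomials. They deduced a Frobenius theorem in which each component is required to be separately integrable. Further, the implication (i) $\Rightarrow$ (iii) of Theorem \ref{thm:cyclic} is the symmetry of the noncommutative Hessian, for which \cite{BS12} refers to Van den Bergh. For related results on noncommutative functions, see \cite{Aug20,Ito23,KSV20}.

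The simplification comes from translating all the conditions before proving any implication. Compared with \cite{Voi00a}, the single formula \eqref{eq:coeff-cyclic} replaces both the telescoping computation and the reindexing of multiple sums. Condition (iii), which is absent there, becomes the middle step between (ii) and (iv). Compared with \cite{MS19}, we need no divergence operators, commutation relations, or universal derivations. In fact, the proofs of Theorems \ref{thm:cyclic} and \ref{thm:free} use neither the Leibniz rule nor coassociativity.

Mai and Speicher also prove five versions of these theorems for the generalized difference quotient (GDQ) rings of \cite{Voi00b}, where there are no words to work with. Theorem \ref{thm:GDQ} below contains all five. For it we keep their idea of integrating by means of a divergence, which is a form of the classical homotopy argument. The main saving is that the commutation relations established separately in \cite[Lemmas 3.8 and 3.12]{MS19} require no computation: they are the easy half of the theorem, applied to a gradient.

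Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:polys} contains the complete proofs of Theorems \ref{thm:cyclic} and \ref{thm:free}. Section \ref{sec:GDQ} treats GDQ rings and is independent of Section \ref{sec:polys}. No result from the cited papers is assumed.

\section{PRELIMINARIES}\label{sec:prelim}

\subsection{Tensor products}

For a complex algebra $A$, we regard the algebraic tensor product $A\otimes A$ as a bimodule through $c\cdot(a\otimes b)=ca\otimes b$ and $(a\otimes b)\cdot c=a\otimes bc$. We put $\mu(a\otimes b):=ab$ and $\sigma(a\otimes b):=b\otimes a$. For an element $m$ of a bimodule, we put $(a\otimes b)\sharp m:=a\cdot m\cdot b$ and $[a,m]:=a\cdot m-m\cdot a$. In particular, for $A=\Cx$,
\[
(a\otimes b)\sharp[x_j,1\otimes1]=ax_j\otimes b-a\otimes x_jb,
\qquad [q,1\otimes1]=q\otimes1-1\otimes q.
\]

\subsection{Words and coefficients}

The words in $x_1,\dots,x_n$, including the empty word $1$, form a basis of $\Cx$. The linear maps $\partial_j$, $\D_j=\mu\sigma\partial_j$, and $N$ act on a word $w$ of length $|w|$ by
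\[
\partial_jw=\sum_{w=ax_jb}a\otimes b,\qquad
\D_jw=\sum_{w=ax_jb}ba,\qquad Nw=|w|\,w.
\]
The \emph{rotation} $\rho(x_jv):=vx_j$ permutes the nonempty words, and $\rho^{|w|}w=w$.

We write $q[w]$ for the coefficient of $w$ in a polynomial $q$, and use the same notation for tensors. By the definition of $\partial_j$, we have for all words $a,b$ that
\begin{equation}\label{eq:coeff-free}
(\partial_jq)[a\otimes b]=q[ax_jb].
\end{equation}
Since $ax_jb=\rho^{|b|+1}(x_jba)$, it follows that for every word $w=x_jv$
\begin{equation}\label{eq:coeff-cyclic}
(\D_jq)[v]=\sum_{v=ba}q[ax_jb]=\sum_{r=1}^{|w|}q[\rho^rw].
\end{equation}

\section{GRADIENTS OF NC POLYNOMIALS}\label{sec:polys}

In both proofs, a primed condition is required for all words $w$ of all lengths $k\geq1$. Where $q$ occurs, it is one polynomial, independent of $w$.

\subsection{The cyclic gradient case}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
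We have $f[1]=0$ and $f[x_jv]=p_j[v]$. In coefficients, the four conditions read:
\begin{itemize}
\item[(i$'$)] $\sum_{r=1}^k q[\rho^rw]=f[w]$;
\item[(ii$'$)] $f[\rho w]=f[w]$;
\item[(iii$'$)] $f[\rho^rw]=f[w]$ for $1\leq r<k$;
\item[(iv$'$)] $\sum_{r=1}^k f[\rho^rw]=k\,f[w]$.
\end{itemize}
For (i) and (iv), this is \eqref{eq:coeff-cyclic}. For (ii), the polynomial $\sum_i[x_i,p_i]$ has no constant term, and its coefficient at $vx_j$ is $f[vx_j]-f[x_jv]$. For (iii), the coefficients of $a\otimes b$ on the two sides are $f[x_jax_ib]$ and $f[x_ibx_ja]$, by \eqref{eq:coeff-free}.

Now (i$'$) implies (ii$'$), as the sum is unchanged when $w$ is rotated. Iterating (ii$'$) gives (iii$'$), and summing (iii$'$) gives (iv$'$). Finally, $Nq=f$ means that $q[w]=f[w]/|w|$ for all $w\neq1$. For any such $q$, dividing (iv$'$) by $k$ gives (i$'$).
\end{proof}

\subsection{The free gradient case}

\begin{proof}[Proof of Theorem \ref{thm:free}]
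For $1\leq r\leq k$, split $w$ at its $r$-th letter as $w=ax_jb$, and put
\[
c_r=c_r(w):=u_j[a\otimes b].
\]
Then $g[1]=0$ and $g[w]=c_1+\dots+c_k$. In coefficients, the four conditions read:
\begin{itemize}
\item[(i$'$)] $q[w]=c_r$ for $1\leq r\leq k$;
\item[(ii$'$)] $q[w]=c_1=c_2=\dots=c_k=q[w]$;
\item[(iii$'$)] $c_r=c_s$ for $1\leq r<s\leq k$;
\item[(iv$'$)] $c_1+\dots+c_k=k\,c_r$ for $1\leq r\leq k$.
\end{itemize}
For (i) and (iv), this is \eqref{eq:coeff-free}. In (ii), neither side contains $1\otimes1$. At the tensors $a\otimes b$ with $ab=w$, ordered by $|a|=0,\dots,k$, the two sides have the coefficients
\[
(-c_1,\ c_1-c_2,\ \dots,\ c_{k-1}-c_k,\ c_k)
\qquad\text{and}\qquad
(-q[w],\ 0,\ \dots,\ 0,\ q[w]).
\]
In (iii), the coefficients of $a\otimes m\otimes b$ on the two sides are $u_j[a\otimes mx_ib]$ and $u_i[ax_jm\otimes b]$. These are $c_r$ and $c_s$ for the two displayed letters of $w=ax_jmx_ib$.

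Now (i$'$) and (ii$'$) are the same condition on $q$. They imply (iii$'$), which implies (iv$'$). Finally, $Nq=g$ means that $q[w]=(c_1+\dots+c_k)/k$ for all $w\neq1$. This defines a polynomial $q$ up to its constant term, and under (iv$'$) it is exactly (i$'$).
\end{proof}

\begin{remark}
Each primed equation involves finitely many coefficients, so both proofs apply verbatim to formal power series. They also give the extension to convergent series mentioned in \cite{MS19}. Indeed, let $\|\cdot\|_t$ be the $\ell^1$-norm of the coefficients, with weight $t^k$ in total degree $k$. The antiderivatives found above satisfy $q[x_jv]=p_j[v]/(|v|+1)$ and $q[x_jv]=u_j[1\otimes v]$, respectively. With $q[1]=0$, this gives $\|q\|_t\leq t\sum_j\|p_j\|_t$ and $\|q\|_t\leq t\sum_j\|u_j\|_t$, respectively, for every $t>0$.
\end{remark}

\section{GRADIENTS IN MULTIVARIABLE GDQ RINGS}\label{sec:GDQ}

\subsection{The setting}

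We use the definitions of \cite[Section 3]{MS19}. A \emph{multivariable GDQ ring} is a complex algebra $A$, not necessarily unital, with derivations $\partial_1,\dots,\partial_n\colon A\to A\otimes A$ such that, for all $i,j$,
\begin{equation}\label{eq:coass}
(\id\otimes\partial_i)\partial_j=(\partial_j\otimes\id)\partial_i.
\end{equation}
Its cyclic derivatives are $\D_j:=\mu\sigma\partial_j$. A \emph{divergence} consists of linear maps $\partial_i^\star\colon A\otimes A\to A$ with
\begin{equation}\label{eq:div}
\partial_j\partial_i^\star=(\partial_i^\star\otimes\id)(\id\otimes\partial_j)
+(\id\otimes\partial_i^\star)(\partial_j\otimes\id)+\delta_{i,j}\id,
\end{equation}
and a \emph{compatible cyclic divergence} consists of linear maps $\D_i^\star\colon A\to A$ with
\begin{equation}\label{eq:cdiv}
\D_j\D_i^\star=\partial_i^\star\sigma\partial_j+\delta_{i,j}\id.
\end{equation}
We write $\partial q:=(\partial_jq)_j$ and $\partial^\star y:=\sum_i\partial_i^\star y_i$, and likewise for $\D$ and $\D^\star$. Further, we put
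\begin{gather*}
N:=\partial^\star\partial,\qquad L:=N+\id,\qquad C:=\D^\star\D,\\
N_2:=N\otimes\id+\id\otimes L,\qquad L_2:=N_2+\id,\\
N_3:=N_2\otimes\id+\id\otimes\id\otimes L=L\otimes\id\otimes\id+\id\otimes N_2.
\end{gather*}

The following table lets us treat the two gradients together. The operator $\Lambda$ acts on each entry of a tuple $y\in Y$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 & \text{cyclic case} & \text{free case}\\ \hline
\text{space of tuples } Y & A^n & (A\otimes A)^n\\
\text{gradient } d\colon A\to Y & \D & \partial\\
\text{divergence } h\colon Y\to A & \D^\star & \partial^\star\\
\text{composite } hd & C & N\\
\text{curl } \kappa_{ij}y & \partial_iy_j-\sigma\partial_jy_i & (\id\otimes\partial_i)y_j-(\partial_j\otimes\id)y_i\\
\text{operators } \Lambda,\ \Lambda' & L,\ L_2 & N_2,\ N_3
\end{array}
\]

\subsection{The characterization}

\begin{theorem}\label{thm:GDQ}
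Let $A$ be a multivariable GDQ ring with a divergence and, in the cyclic case, a compatible cyclic divergence. Assume that $\Lambda$ is injective and that one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $\ran h\subseteq\ran hd$.
\item[\textup{(b)}] $\Lambda$ is surjective and $\Lambda'$ is injective.
\item[\textup{(c)}] We are in the cyclic case, every $\partial_i^\star$ is a bimodule map, and $\ran h\subseteq\ran N$.
\end{itemize}
Then these three conditions on $y\in Y$ are equivalent:
\begin{enumerate}
\item $y\in\ran d$.
\item $\kappa_{ij}y=0$ for all $i,j$.
\item $dhy=\Lambda y$.
\end{enumerate}
If they hold, then $hdq=hy$ is solvable, and every solution satisfies $dq=y$. Under \textup{(c)}, the same is true of the equation $Nq=hy$.
\end{theorem}

In \cite{MS19}, case (a) is Theorems 4.3 and 4.5, case (b) is Theorems 4.4 and 4.6, and case (c) is Theorem 4.1 together with Lemma 4.2. In case (b), their third condition also demands $hy\in\ran hd$; the theorem shows that this is automatic.

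\begin{proof}
(i) $\Rightarrow$ (ii). In the free case, this is \eqref{eq:coass}. In the cyclic case, let $y=\D q$, and let $H_{ij}$ be the image of $(\partial_i\otimes\id)\partial_jq$ under $a\otimes b\otimes c\mapsto ca\otimes b$. Write $\partial_jq=\sum q'\otimes q''$, so that $y_j=\sum q''q'$. By \eqref{eq:coass}, we have $\sum q'\otimes\partial_iq''=(\partial_j\otimes\id)\partial_iq$. Hence
\[
\partial_iy_j=\sum q''\cdot\partial_iq'+\sum(\partial_iq'')\cdot q'=H_{ij}+\sigma H_{ji}.
\]
Exchanging $i$ and $j$ on the right has the same effect as applying $\sigma$, which proves (ii).

(ii) $\Rightarrow$ (iii). Apply \eqref{eq:cdiv} or \eqref{eq:div} to $y_i$, substitute (ii), and sum over $i$. This gives, respectively,
\begin{align*}
\D_j\D^\star y&=y_j+\sum_i\partial_i^\star\partial_iy_j=Ly_j,\\
\partial_j\partial^\star y&=y_j+\sum_i(\partial_i^\star\partial_i\otimes\id+\id\otimes\partial_i^\star\partial_i)y_j=N_2y_j.
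\end{align*}

So far we have used only the axioms. Thus every gradient satisfies (iii), that is,
\begin{equation}\label{eq:dhd}
dhd=\Lambda d.
\end{equation}
Its free instance, $\partial_jN=N_2\partial_j$, is available in both cases.

(iii) $\Rightarrow$ (i). If $hdq=hy$, then
\begin{equation}\label{eq:cancel}
\Lambda dq=dhdq=dhy=\Lambda y,
\end{equation}
and so $dq=y$. This settles case (a).

In case (c), $N=\sum_i\partial_i^\star\partial_i$ is a derivation, so $\mu\sigma N_2=L\mu\sigma$. Applying $\mu\sigma$ to $\partial_jN=N_2\partial_j$ therefore gives $dN=\Lambda d$, and \eqref{eq:cancel} applies with $N$ in place of $hd$.

In case (b), the relation $\partial_jN=N_2\partial_j$ gives
\[
\partial_jL=L_2\partial_j,\quad
(\partial_j\otimes\id)N_2=N_3(\partial_j\otimes\id),\quad
(\id\otimes\partial_j)N_2=N_3(\id\otimes\partial_j).
\]
Since $L_2$ commutes with $\sigma$, we get $\kappa_{ij}\Lambda=\Lambda'\kappa_{ij}$ for both curls. Write $y=\Lambda z$. Then $(\Lambda')^2\kappa_{ij}z=\kappa_{ij}\Lambda y=\kappa_{ij}dhy=0$. So $z$ satisfies (ii), hence (iii), and $y=\Lambda z=dhz$ is a gradient.

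Finally, any $q$ with $dq=y$ solves $hdq=hy$, so this equation is solvable whenever (i) holds.
\end{proof}

\subsection{A superfluous hypothesis}

We close with a strengthening of \cite[Theorem 4.6]{MS19}, on which none of the preceding proofs depends. It relies on the tensor product being algebraic.

\begin{proposition}
In the free case, the conclusions of Theorem \ref{thm:GDQ} hold whenever $N_2$ is bijective, with no assumption on $N_3$.
\end{proposition}

\begin{proof}
We first show that each $a\in A$ lies in a finite-dimensional $N$-invariant subspace. Choose $v\in A\otimes A$ with
\begin{equation}\label{eq:v}
(N\otimes\id+\id\otimes L)v=a\otimes a.
\end{equation}
As $\phi$ runs through the linear functionals on $A$, the elements $(\id\otimes\phi)v$ and $(\phi\otimes\id)v$ form finite-dimensional subspaces $V$ and $W$, respectively. Applying $\id\otimes\phi$ and $\phi\otimes\id$ to \eqref{eq:v} shows that $NV\subseteq V+\C a$ and $NW\subseteq W+\C a$. So it suffices to see that $a$ lies in $V$ or in $W$. If $a\notin V$, take $\phi$ with $\phi|_V=0$ and $\phi(a)=1$. Then $(\phi\otimes\id)v=0$, and \eqref{eq:v} yields $a=(\phi N\otimes\id)v\in W$.

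It follows that each $y\in Y$ lies in a finite-dimensional $\Lambda$-invariant subspace. There the injective operator $\Lambda$ has an inverse of the form $P(\Lambda)$ for a polynomial $P$. If $y$ satisfies (iii), then \eqref{eq:dhd} gives
\[
y=P(\Lambda)\Lambda y=P(\Lambda)\,dhy=d\,P(hd)\,hy\in\ran d.
\]
The other steps in the proof of Theorem \ref{thm:GDQ} did not involve $N_3$.
\end{proof}

\end{document}
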